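\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\id}{\iota}
\newcommand{\ot}{\otimes}
\newcommand{\tp}{\mathbin{\widehat{\otimes}}}
\newcommand{\vtp}{\mathbin{\overline{\otimes}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\LL}{L^\infty(\G)}
\newcommand{\LLL}{L^\infty(\hat\G)}
\newcommand{\LO}{L^1(\G)}
\newcommand{\BL}{\mathcal{B}(L^2(\G))}
\newcommand{\Tr}{\mathcal{T}(L^2(\G))}
\newcommand{\TG}{\mathcal{T}_\star(\G)}

\numberwithin{equation}{section}

\begin{document}

\title[Discreteness and Projectivity for Quantum Groups]
{Discreteness and Projectivity for Locally Compact Quantum Groups: A Short Proof}
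\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Kalantar and Neufang that characterizes
discreteness of a locally compact quantum group $\G$ by covariant normal conditional
expectations, and by projectivity of $\LO$ over the convolution algebra of trace class
operators. The identity of $\LO$ is read off from one equation, obtained by applying the
expectation to a leg of the fundamental unitary. Multipliers, invariant means and the
antipode are not needed. We also deduce their quantum Hulanicki theorem from the
Hahn--Banach theorem, and in doing so remove its co-amenability hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

A locally compact group $G$ is discrete precisely when $L^1(G)$ has an identity.
Pirkovskii \cite{Pir} found a cohomological form of this fact: $G$ is discrete precisely
when $L^1(G)$ is projective over the trace class operators on $L^2(G)$, equipped with
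Neufang's convolution product. Kalantar and Neufang extended this to every locally compact
quantum group $\G$, and showed that both conditions amount to the existence of a covariant
normal conditional expectation $E:\BL\to\LL$ \cite[Theorems 4.2 and 4.7]{KN}. This
characterization is the central result of their paper. Their theorem on biprojectivity
depends on it, as does their comparison of discreteness with the Radon--Nikodym property.

Our aim is to prove it from the first properties of the fundamental unitaries $W$ and $V$.
The proof in \cite{KN} has two substantial steps. In the first, the representation theorem
of Junge, Neufang and Ruan \cite{JNR} turns $E$ into a completely bounded centralizer of
$L^1(\hat\G)$. This yields an invariant normal state, and a result of B\'edos and Tuset
\cite[Proposition 3.1]{BT} then shows that $\hat\G$ is compact. In the second, an
expectation is obtained from projectivity by extending the unitary antipode to $\BL$ and
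squaring an auxiliary map, after which a right-handed version of the first step is invoked.
The later arguments of So{\l}tan and Viselter \cite{SV} and of Crann and Neufang \cite{CN}
on amenability can replace the representation theorem here, but they too arrive at an
invariant state, from which discreteness remains to be deduced.

We construct the identity of $\LO$ itself. Applying $\id\ot E$ to the relation
$W\Gamma(x)=(1\ot x)W$ gives
\[
(p\ot1)\Gamma(x)=p\ot x\qquad(x\in\LL)
\]
for a non-zero $p\in\LL$, and slicing the first leg finishes the first step. For the second
step we compose the adjoint of the splitting map with $a\mapsto W^*(1\ot a)W$. The result is
covariant because $W_{12}$ commutes with $V_{23}$.

Section 2 fixes notation and lists the standard facts that we use. Section 3 contains the
proof of the characterization of discreteness.

Section 4, which is independent of Section 3, concerns two other results of \cite{KN}. We
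prove the quantum version of Hulanicki's theorem by one separation argument, valid without
the assumption that $\G$ is co-amenable. We close with a brief verification of the formula
relating the two products on the trace class operators.

\section{Preliminaries}

Let $\G=(\LL,\Gamma,\varphi,\psi)$ be a locally compact quantum group with dual $\hat\G$,
where $\LL$ and $\LLL$ both act on $L^2(\G)$. The predual $\LO$ of $\LL$ carries the product
$f\star g=(f\ot g)\circ\Gamma$. We need three facts from the general theory \cite{KV,VD2}.

\begin{itemize}
\item[(F1)] The fundamental unitaries $W\in\LL\vtp\LLL$ and $V\in\LLL'\vtp\LL$ satisfy the
pentagonal relation, and
\[
\Gamma(x)=W^*(1\ot x)W=V(x\ot1)V^*\qquad(x\in\LL).
\]
\item[(F2)] The map $\lambda(f)=(f\ot\id)(W)$ is an injective contractive homomorphism from
$\LO$ onto a weak$^*$ dense subalgebra of $\LLL$, whose norm closure is the $C^*$-algebra
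$C_0(\hat\G)$. The slices $(\id\ot\omega)(W)$, $\omega\in L^1(\hat\G)$, are weak$^*$ dense
in $\LL$.
\item[(F3)] If $x\in\LL$ and $\Gamma(x)=x\ot1$, then $x\in\C1$. Equivalently,
$\LL\cap\LLL=\C1$.
\end{itemize}

One calls $\G$ \emph{discrete} if $\LO$ has an identity $e$, or equivalently if
$1\in C_0(\hat\G)$ (see \cite[Proposition 4.1]{Run}). As is well known, $e$ is then a state.
Indeed, $\lambda(e)=1$ by (F2), so the relation $W_{12}W_{13}=W_{23}W_{12}W_{23}^*$ gives
$(e\ot\id\ot\id)(W_{12}W_{13})=1$. Thus $e$ is multiplicative on the slices
$(\id\ot\omega)(W)$, and hence on $\LL$.

The formula $\Gamma(a)=V(a\ot1)V^*$ extends $\Gamma$ to a co-associative map on $\BL$. Since
$V\in\LLL'\vtp\LL$, we have
\begin{equation}\label{legs}
\Gamma(\BL)\subseteq\BL\vtp\LL,\qquad
\Gamma(\hat x)=\hat x\ot1\quad(\hat x\in\LLL).
\end{equation}
We write $\TG$ for the space $\Tr=\BL_*$ with the product
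$\rho\star\eta=(\rho\ot\eta)\circ\Gamma$. Restriction to $\LL$ is a surjective homomorphism
$\pi:\TG\to\LO$, so $\LO$ is a right $\TG$-module under
$f\triangleleft\rho=f\star\pi(\rho)$. This module is \emph{essential}, meaning that the
elements $f\triangleleft\rho$ span a dense subspace, because $\Gamma$ is injective. By
\eqref{legs}, the product $\rho\star\eta$ depends on $\eta$ only through $f=\pi(\eta)$, and
we also denote it by $\rho\star f$. In this way $\Tr$ is a right $\LO$-module.

A \emph{conditional expectation} is a norm-one projection of a von Neumann algebra onto a
von Neumann subalgebra. By Tomiyama's theorem it is completely positive, and a bimodule map
over that subalgebra \cite[Theorem 1.5.10]{BO}.

As in \cite[Section 4]{KN}, \emph{morphisms} of operator modules are completely contractive
module maps. A right module $X$ over a completely contractive Banach algebra $\A$ is
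\emph{projective} if each morphism $\theta:X\to Z$ lifts through each morphism $Y\to Z$ that
has a completely contractive linear right inverse $s$. Like \cite{KN}, we work with the usual
reformulation (cf.\ \cite{Hel}): an essential module $X$ is projective if and only if there
is a morphism
\begin{equation}\label{split}
\Psi:X\to X\tp\A\quad\text{with}\quad\m\circ\Psi=\id.
\end{equation}
Here $\tp$ is the operator space projective tensor product, $\A$ acts on its second factor,
and $\m$ denotes the module action. (Given $\Psi$, the map $\m\circ(s\theta\ot\id)\circ\Psi$
lifts $\theta$. Conversely, lift $\id_X$ through the action $X\tp\A_+\to X$ of the
unitization; as $X$ is essential, the lift takes values in $X\tp\A$.) We identify
$(\LO\tp\Tr)^*$ with $\LL\vtp\BL$ \cite[Theorem 7.2.4]{ER}.

\section{Conditional Expectations, Projectivity, and Discreteness}

The theorem below combines Theorems 4.2 and 4.7 of \cite{KN}. The simplifications lie in
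$(3)\Rightarrow(4)$ and $(5)\Rightarrow(2)$; the remaining steps are essentially those of
\cite{KN}. Using the bimodule property of $\id\ot E$ together with the fundamental unitary is
an idea found in \cite{SV}, where it is applied to a conjugation by $W$. We apply it to $W$
alone. The left extension $a\mapsto W^*(1\ot a)W$ of $\Gamma$ is a familiar tool from
\cite{HNR,CN}; see also \cite[Theorems 5.12 and 5.13]{Cr} for non-relative projectivity.

\begin{theorem}\label{main}
For every locally compact quantum group $\G$, these conditions are equivalent:
\begin{itemize}
\item[(1)] some normal conditional expectation $E:\BL\to\LL$ satisfies
$\Gamma\circ E=(E\ot E)\circ\Gamma$;
\item[(2)] some normal conditional expectation $E:\BL\to\LL$ satisfies
$\Gamma\circ E=(E\ot\id)\circ\Gamma$;
\item[(3)] some normal conditional expectation $E:\BL\to\LL$ satisfies
$E(\LLL)\subseteq\C1$;
\item[(4)] $\G$ is discrete;
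\item[(5)] $\LO$ is a projective right $\TG$-module.
\end{itemize}
\end{theorem}

\begin{proof}
$(1)\Leftrightarrow(2)$: By \eqref{legs}, $(\id\ot E)\circ\Gamma=\Gamma$.

\smallskip\noindent
$(2)\Rightarrow(3)$: For $\hat x\in\LLL$, \eqref{legs} gives
$\Gamma(E(\hat x))=E(\hat x)\ot1$, so (F3) applies.

\smallskip\noindent
$(3)\Rightarrow(4)$: Let $\omega$ be the normal state on $\LLL$ with
$E(\hat x)=\omega(\hat x)1$, and put $p=(\id\ot\omega)(W)\in\LL$. Then
$(\id\ot E)(W)=p\ot1$. The map $\id\ot E$ is a conditional expectation of $\LL\vtp\BL$ onto
$\LL\vtp\LL$, hence a bimodule map. Applying it to $W\Gamma(x)=(1\ot x)W$, we get
\begin{equation}\label{key}
(p\ot1)\Gamma(x)=p\ot x\qquad(x\in\LL).
\end{equation}
Since $\omega$ is normal and $\lambda(\LO)$ is weak$^*$ dense, there is $f\in\LO$ with
$f(p)=\omega(\lambda(f))=1$. Define $e\in\LO$ by $e(x)=f(px)$. Evaluating $f\ot g$ on
\eqref{key} gives $e\star g=g$ for all $g\in\LO$. Hence $\lambda(e)=1$ by density, and $e$
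is a two-sided identity because $\lambda$ is injective.

\smallskip\noindent
$(4)\Rightarrow(5)$: Extend the identity $e$ of $\LO$ to a normal state $\tilde e$ on $\BL$,
and set
\[
\Psi(f)=e\ot(\tilde e\star f)\qquad(f\in\LO).
\]
This map is completely contractive since $e$ and $\tilde e$ are states, and it is a module
map since $\star$ is associative. Moreover $\m(\Psi(f))=e\star e\star f=f$.

\smallskip\noindent
$(5)\Rightarrow(2)$: Take $\Psi$ as in \eqref{split}. Its adjoint
$\Psi^*:\LL\vtp\BL\to\LL$ is a normal complete contraction. The equations
$\m\circ\Psi=\id$ and $\Psi(f\triangleleft\rho)=\Psi(f)\triangleleft\rho$ dualize to
\[
\Psi^*(\Gamma(x))=x\quad(x\in\LL),\qquad
\Gamma\circ\Psi^*=(\Psi^*\ot\id)\circ(\id\ot\Gamma).
\]
By the first of these,
\[
E(a)=\Psi^*\big(W^*(1\ot a)W\big)\qquad(a\in\BL)
\]
defines a normal conditional expectation onto $\LL$. The unitaries $W_{12}$ and $V_{23}$
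commute, as their middle legs lie in $\LLL$ and $\LLL'$, respectively. So the second equation
yields
\begin{align*}
\Gamma(E(a))&=(\Psi^*\ot\id)\big(V_{23}W_{12}^*(1\ot a\ot1)W_{12}V_{23}^*\big)\\
&=(\Psi^*\ot\id)\big(W_{12}^*(1\ot\Gamma(a))W_{12}\big)
=(E\ot\id)(\Gamma(a)).\qedhere
\end{align*}
\end{proof}

\begin{remark}
The proof of $(3)\Rightarrow(4)$ produces an identity $e$ and shows that
$1=\lambda(e)\in C_0(\hat\G)$. It thus verifies both usual definitions of discreteness
without appealing to their equivalence. If $\G$ is a discrete group and $E$ takes a matrix
to its diagonal, then $p$ is the indicator function of the neutral element. In any discrete
quantum group, \eqref{key} is a known property of the support of the co-unit
\cite[Proposition 2.4]{VD1}. The point above is that $E$ supplies this equation before
discreteness is known.
\end{remark}

The two other characterizations of discreteness in \cite[Corollary 4.4 and Theorem 4.10]{KN}
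are the predual forms of (1) and (2).

\begin{corollary}
Each of the following is equivalent to discreteness of $\G$:
\begin{itemize}
\item[(1)] $\pi:\TG\to\LO$ has an isometric right inverse that is an algebra homomorphism;
\item[(2)] $\pi$ has an isometric right inverse that is a right $\LO$-module map.
\end{itemize}
\end{corollary}

\begin{proof}
A bounded linear map $\Phi:\LO\to\Tr$ is an isometric right inverse of the contraction $\pi$
if and only if $E=\Phi^*$ is a conditional expectation onto $\LL$. It is multiplicative if
and only if $\Gamma\circ E=(E\ot E)\circ\Gamma$, and it is a module map if and only if
$\Gamma\circ E=(E\ot\id)\circ\Gamma$. Now apply Theorem \ref{main}.
\end{proof}

\section{Hulanicki's Theorem and the Product Formula}

The dual $\hat\G$ is \emph{co-amenable} if $L^1(\hat\G)$ has a bounded approximate identity.
By \cite[Theorem 3.1]{BT}, this holds if and only if there is a state $\varepsilon$ on
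$C_0(\hat\G)$ with $(\id\ot\varepsilon)(W)=1$, that is,
\begin{equation}\label{counit}
\varepsilon(\lambda(f))=f(1)\qquad(f\in\LO).
\end{equation}
By \cite[Theorem 5.4]{DR}, it is also equivalent to Reiter's property $(P_2)$ for $\G$.

The next result is proved in \cite[Theorem 4.11]{KN} for co-amenable $\G$, extending work of
Hulanicki on groups and of Kraus and Ruan on Kac algebras. The proof there uses a bounded
approximate identity of $\LO$ to compute $\|1+\lambda(f)\|$, and then builds a net of almost
invariant vectors. A convexity argument, of the kind traditional in amenability theory, gives
$\varepsilon$ at once and for every $\G$.

\begin{theorem}
For every locally compact quantum group $\G$, these conditions are equivalent:
\begin{itemize}
\item[(1)] $\|\lambda(f)\|=\|f\|$ for all positive $f\in\LO$;
\item[(2)] $\hat\G$ is co-amenable.
\end{itemize}
\end{theorem}

\begin{proof}
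$(1)\Rightarrow(2)$: The convex set $K=\{\lambda(f):f\in\LO\text{ a state}\}$ lies in the
unit sphere of $C_0(\hat\G)$. Separating it from the open unit ball, we find a functional
$\varepsilon$ of norm one with $\operatorname{Re}\varepsilon\geq1$ on $K$. Then
$\varepsilon=1$ on $K$, and \eqref{counit} follows by linearity. Since $f\mapsto f(1)$ is
multiplicative, $\varepsilon$ is a character of the $C^*$-algebra $C_0(\hat\G)$, hence a
state.

\smallskip\noindent
$(2)\Rightarrow(1)$: For positive $f$ we have
$\|f\|=f(1)=\varepsilon(\lambda(f))\leq\|\lambda(f)\|\leq\|f\|$.
\end{proof}

Finally, the construction of Section 2, applied to $\hat\G$, extends the co-multiplication
$\hat\Gamma$ to $\BL$, with $\hat\Gamma(x)=x\ot1$ for $x\in\LL$. It gives a second product
$\rho\bullet\eta=(\rho\ot\eta)\circ\hat\Gamma$ on $\Tr$. The formula below is
\cite[Theorem 3.6]{KN}. Here we only condense the original computation. By checking it on
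generators, we avoid using the density of the linear span of the products $x\hat x$.

\begin{proposition}
We have $(\rho\star\xi)\bullet\eta=(\rho\bullet\eta)\star\xi$ for all $\rho,\xi,\eta\in\Tr$.
\end{proposition}

\begin{proof}
Let $\sigma$ be the flip. The claim is that the normal $*$-homomorphisms
$(\Gamma\ot\id)\hat\Gamma$ and $(\id\ot\sigma)(\hat\Gamma\ot\id)\Gamma$ agree on $\BL$. Both
send $x\in\LL$ to $\Gamma(x)_{12}$, and both send $\hat x\in\LLL$ to
$\hat\Gamma(\hat x)_{13}$. These two algebras generate $\BL$, because the product of their
modular conjugations carries $\LL\cap\LLL=\C1$ onto $\LL'\cap\LLL'$ (see \cite{KV}).
\end{proof}

\end{document}
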